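\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ren}{\mathcal{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Strong Invariance Principles\\ for Slowly Mixing Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

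\begin{abstract}
\noindent
We determine how long the cycles of a positive Harris recurrent Markov process may be if an additive functional is to stay within a given distance of a Brownian motion. Let $\psi$ be a regular rate between $\log T$ and $T^{1/2-\varepsilon}$, and let a vector-valued additive functional with non-zero asymptotic covariance move by $O(\psi(k))$ during the $k$-th cycle of a Nummelin splitting. Then a strong invariance principle with error $O(\psi(T))$ holds if and only if this cycle has length $O(\psi(k)^2\log k)$. Thus the error $o(T^{1/p})$ requires slightly less than $p/2$ moments of the cycle length $\tau$, and the Koml\'os--Major--Tusn\'ady error $O(\log T)$ requires exactly $\EE\exp(c\tau^{1/3})<\infty$ for some $c>0$. We derive sharp thresholds for polynomially ergodic processes and exact rates for the Zig-Zag sampler with heavy-tailed targets.
\end{abstract}

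\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a Markov process with invariant distribution $\pi$, let $f$ be a $\pi$-integrable function with values in $\RR^d$, and put
$$S(T)=\int_0^T\{f(X_s)-\pi(f)\}\,ds.$$
A strong invariance principle with rate $\psi$ is the statement that an extension of the probability space carries a centred Brownian motion $W$, possibly with singular covariance, such that
\begin{equation}\label{sip}
|S(T)-W(T)|=O(\psi(T))\quad\text{a.s.}
\end{equation}
The benchmark is given by sums of i.i.d.\ variables. Koml\'os, Major and Tusn\'ady \cite{kmt,major} obtained the error $o(n^{1/p})$ under a moment of order $p>2$, and $O(\log n)$ under an exponential moment; see \cite{zaitsev} for random vectors. The moment conditions are necessary \cite{breiman}, and $o(\log n)$ is possible only for Gaussian summands \cite{bartfai}.

A Harris recurrent process can be cut into identically distributed, one-dependent cycles. Two variables then enter the problem: the length $\tau$ of a cycle, and the largest displacement $M$ of $S$ during it. Suppose that $M$ has $p$ moments and that $\tau$ has $q$ moments. One group of results approximates the sums over complete cycles and then substitutes the random number of cycles. Up to logarithms this gives the error $T^{\max\{1/p,\,1/(2q),\,1/4\}}$, see Cs\'aki and Cs\"org\H{o} \cite{cc} and Banerjee and Vats \cite{bv}. Martingale methods \cite{ddm} meet the same barrier $T^{1/4}$. In continuous time, Pengel and Bierkens \cite[Proposition 4.3 and Theorem 4.5]{pb} treat real $f$ and Feller processes with transition densities. For $p,q>2$ they approximate $S$ by a sum of two time-changed Brownian motions with error $\max\{T^{1/4}\log T,\,T^{1/p}\log^2T\}$, and they ask whether $T^{1/4}\log T$ can be improved.

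A second group of results passes this barrier by approximating lengths and increments jointly. Merlev\`ede and Rio \cite{mr15} reach $O(\log n)$ for bounded functions of geometrically ergodic chains with a one-step minorisation. Their method was extended to vector-valued regenerative processes by Bashtova and Shashkin \cite{bs}, and to sampling algorithms in \cite{pb,pyz}. Li and Wu \cite{lw} recently obtained $o(T^{1/p})$ for vector-valued functionals with dependent cycles and return times in $L^p$; see \cite{blw,cdm} for earlier scalar results with this rate. The joint approximation asks as much of the lengths as of the increments: $p$ moments for $o(T^{1/p})$ and an exponential moment for $O(\log T)$.

In this paper we find the exact condition on the lengths. If $M_k=O(\psi(k))$ and the asymptotic covariance is not zero, then Theorem \ref{main} shows that
$$\text{(\ref{sip}) holds}\quad\Longleftrightarrow\quad \tau_k=O(\psi(k)^2\log k)\ \text{ a.s.}$$
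This is true in every dimension and for all regular rates from $\log T$ to $T^{1/2-\varepsilon}$. Densities, the Feller property, aperiodicity and independence of the cycles are not needed. With $p>2$ and $q>1$ moments the error is $o(\max\{T^{1/p},\,T^{1/(2q)}/\sqrt{\log T}\})$, which answers the question of \cite{pb} with a single Brownian motion. The logarithmic rate persists for processes that converge to equilibrium only like $\exp(-ct^{1/3})$.

The scale $\psi^2\log T$ is the longest time that a Brownian path on $[0,T]$ spends in a ball of radius $\psi$. To reach it, long cycles have to be matched with those rare stretches on which the Brownian motion happens to be almost at rest. Our construction replaces each long cycle by a piece of the process itself, conditioned to stay in a narrow tube. Once the positions of the cycles are forgotten, the resulting law is a small smooth perturbation of Gaussian white noise, and for such laws we give a direct coupling.

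Section 2 contains an example and Section 3 describes the splitting. The results are stated in Section 4 and applied to increments in Section 5. All remaining proofs are in Section 6.

\section{Motivating Example: The Zig-Zag sampler with a heavy-tailed target}

Let the target density on $\RR$ be proportional to $e^{-U}$, where $U$ is even, continuously differentiable, strictly increasing on $[0,\infty)$, and $U(0)=0$. The Zig-Zag process moves with velocity $v=\pm1$ and reverses direction at rate $(vU'(x))^+$. Between two visits to $(0,+1)$ it turns at points $H_+$ and $-H_-$, where $H_\pm$ are independent and $\PP(H_\pm>x)=e^{-U(x)}$. The cycles are therefore i.i.d., with length $\tau=2(H_++H_-)$.

Let $f$ be a real function of the position such that $F(x)=\int_0^x\{f(u)-\pi(f)\}\,du$ is bounded and not identically zero. Examples are $f(x)=\sin x$ and non-trivial centred functions with compact support. Then $M$ is bounded, and the increment $2F(H_+)-2F(-H_-)$ of a cycle has positive variance. By Theorem \ref{main}, a rate $\psi$ satisfying Assumption \ref{rate} below is attainable if and only if
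$$\sum_k\exp\{-U(c\,\psi(k)^2\log k)\}<\infty\quad\text{for some }c>0.$$
If $U(x)\sim|x|^a$, the best such rate is $(\log T)^{\max\{1,(1-a)/(2a)\}}$. In particular $O(\log T)$ holds exactly when $a\ge1/3$, whereas an exponential moment of $\tau$ requires $a\ge1$. For a Student target with density of order $|x|^{-q}$, $q>1$, the rate $T^{1/(2q)}(\log T)^{-u}$ is attainable exactly when $u<(q-1)/(2q)$.

\section{Nummelin splitting without transition densities}

Throughout, $X$ is a positive Harris recurrent strong Markov process with c\`adl\`ag paths in a Polish space. The initial distribution is arbitrary, subject only to $\int_0^T|f(X_s)|\,ds<\infty$ a.s.\ for all $T$, so that $S$ is defined.

Let $T_0=0$ and let $T_1<T_2<\dots$ be a Poisson process of rate one, independent of $X$. The resolvent chain $(X_{T_n})$ has kernel $\mathcal U=\int_0^\infty e^{-t}P_t\,dt$. It is positive Harris recurrent, and $\mathcal U(x,\cdot)\ge\alpha1_{\mathsf C}(x)\nu(\cdot)$ for some $\alpha>0$, some probability measure $\nu$ and some set with $\pi(\mathsf C)>0$; see \cite{hl,ll}. We split this chain retrospectively, as in \cite{mty}. Let $h(x,\cdot)\le1$ be a jointly measurable density of $\alpha1_{\mathsf C}(x)\nu$ with respect to $\mathcal U(x,\cdot)$. Give each $T_n$, $n\geq 1$, an independent uniform mark, and call $T_n$ a \emph{success} if its mark is below $h(X_{T_{n-1}},X_{T_n})$. Let $R_0<R_1<\dots$ be the successes. The $k$-th \emph{cycle} is the path of $X$ on $[R_{k-1},R_k]$, shifted to start at time zero. The next result is essentially contained in \cite{sigman,ll}.

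\begin{proposition}\label{split}
The times $R_k$ are finite and the variables $X_{R_k}$, $k\geq0$, are i.i.d. Given these variables, the cycles are independent, and the law of the $k$-th cycle is a fixed kernel evaluated at $(X_{R_{k-1}},X_{R_k})$. Moreover, $\varrho:=\EE(R_1-R_0)<\infty$ and
\begin{equation}\label{occ}
\EE\int_{R_0}^{R_1}g(X_s)\,ds=\varrho\,\pi(g)\quad\text{for all measurable }g\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Given the past up to $T_{n-1}$, the probability of a success at $T_n$ with $X_{T_n}\in dy$ is $\alpha1_{\mathsf C}(X_{T_{n-1}})\nu(dy)$. By recurrence there are infinitely many successes. Summing over $n$ shows that the position at the first success has law $\nu$, whatever the starting point. Hence, given the past up to $R_{k-1}$ with $X_{R_{k-1}}=x$, the joint law of $X_{R_k}$ and the $k$-th cycle has the form $\nu(dy)K(x,y;\cdot)$. This gives the first two assertions. For the last one see \cite[Theorem 2]{sigman}.
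\end{proof}

Any strictly increasing sequence of random times with the properties in Proposition \ref{split} will be called a \emph{splitting}. The return times of Section 2 are another example. For a splitting we write
$$\tau_k=R_k-R_{k-1},\qquad \xi_k=S(R_k)-S(R_{k-1}),\qquad M_k=\sup_{R_{k-1}\le t\le R_k}|S(t)-S(R_{k-1})|.$$
These triples form a stationary one-dependent sequence, and $\EE\xi_1=0$ by (\ref{occ}). If $\xi_1$ is square integrable, the asymptotic covariance is
$$\Sigma_f=\varrho^{-1}\,\EE\left[\xi_1\xi_1^\top+\xi_1\xi_2^\top+\xi_2\xi_1^\top\right].$$
As in \cite{pb}, $X$ is called \emph{ergodic with rate $\Psi$} if $\|P_t(x,\cdot)-\pi\|_{TV}\le V(x)\Psi(t)$ for all $x$ and $t$, with $\pi(V)<\infty$. It is \emph{polynomially ergodic of order $\beta$} if this holds with $\Psi(t)=(1+t)^{-\beta}$.

\section{Main Theorems}

We allow the following range of rates.

\begin{assumption}\label{rate}
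On some interval $[t_*,\infty)$ with $t_*\ge e$, the function $\psi$ is positive, $\psi(t)/\log t$ is non-decreasing, and $\psi(t)/t^\kappa$ is non-increasing for some $\kappa<1/2$.
\end{assumption}

Consider the conditions
\begin{align}
\sum_k\PP\left(M_1>c\,\psi(k)\right)&<\infty\quad\text{for some }c>0,\tag{M}\label{M}\\
\sum_k\PP\left(\tau_1>c\,\psi(k)^2\log k\right)&<\infty\quad\text{for some }c>0.\tag{T}\label{T}
\end{align}
Cycles with even index are independent. By the Borel--Cantelli lemmas, (\ref{M}) and (\ref{T}) are therefore equivalent to $M_k=O(\psi(k))$ a.s.\ and $\tau_k=O(\psi(k)^2\log k)$ a.s., respectively. Condition (\ref{M}) implies $\EE M_1^2<\infty$.

\begin{theorem}\label{main}
Let $X$ be positive Harris recurrent, let $f$ be $\pi$-integrable with values in $\RR^d$, and let $\psi$ satisfy Assumption \ref{rate}. Fix any splitting.
\begin{enumerate}[(i)]
\item If (\ref{M}) and (\ref{T}) hold, then (\ref{sip}) holds with a Brownian motion of covariance $\Sigma_f$.
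\item If (\ref{M}) holds and $\Sigma_f\ne0$, then (\ref{sip}) implies (\ref{T}).
\item If $\tau_k=O(\psi(k)^2/\log k)$ a.s., then (\ref{sip}) implies (\ref{M}).
\end{enumerate}
\end{theorem}

\begin{remark}
Some side condition in (ii) and (iii) is unavoidable. A simple random walk, cut into cycles by an independent renewal process with polynomial tails, satisfies (\ref{sip}) with $\psi=\log$ and violates both (\ref{M}) and (\ref{T}). On the other hand, speed up each cycle of an arbitrary $S$ so that its motion is completed within one unit of time, and let it rest afterwards. This does not change $(\tau_k,\xi_k,M_k)$. For the new process the proofs of (iii) and (ii) show that (\ref{sip}) forces (\ref{M}) and, if $\Sigma_f\neq0$, also (\ref{T}). In this sense (i) is the best possible statement in terms of the cycle variables.
\end{remark}

For the two classical scales the theorem reads as follows.

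\begin{corollary}\label{moments}
Let $p>2$ and $q>1$.
\begin{enumerate}[(i)]
\item If $\EE M_1^p<\infty$ and $\EE\tau_1^q<\infty$, then $W$ can be chosen such that
$$|S(T)-W(T)|=o\left(\max\left\{T^{1/p},\ T^{1/(2q)}(\log T)^{-1/2}\right\}\right)\quad\text{a.s.}$$
\item Let $\EE M_1^p<\infty$. The error $o(T^{1/p})$ is attainable if $\EE[(\tau_1/\log(e+\tau_1))^{p/2}]<\infty$. When $\Sigma_f\ne0$, this condition is necessary even for $O(T^{1/p})$.
\item Let $M_1$ have an exponential moment. The error $O(\log T)$ is attainable if $\EE\exp(c\tau_1^{1/3})<\infty$ for some $c>0$. When $\Sigma_f\ne0$, this condition is necessary.
\end{enumerate}
\end{corollary}

The conditions on $\tau_1$ can be checked through the rate of ergodicity.

\begin{theorem}\label{ergodic}
Let $p>2$, and let $M_1$ refer to the splitting of Proposition \ref{split}.
\begin{enumerate}[(i)]
\item Let $X$ be polynomially ergodic of order $\beta>p/2-1$. Then the error $o(T^{1/p})$ is attainable if and only if $\EE M_1^p<\infty$.
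\item Let $X$ be polynomially ergodic of order $\beta>(p-1)(p+\varepsilon)/\varepsilon$, where $\varepsilon>0$. Then the error $o(T^{1/p})$ is attainable for every $f$ with $\pi(|f|^{p+\varepsilon})<\infty$.
\item Let $X$ be ergodic with rate $\exp(-at^{1/3})$ for some $a>0$. Then the error $O(\log T)$ is attainable whenever $M_1$ has an exponential moment.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{sharp}
Statements (i) and (ii) of Theorem \ref{ergodic} fail for every $\beta>0$ strictly below the respective threshold, already for a jump process on $\ZZ$ with bounded rates. In case (ii), even the error $O(T^{1/p'})$ fails for some $p'<p$.
\end{proposition}

\begin{remark}
Theorem \ref{ergodic}(ii) is included for comparison with \cite{pb}. It lies in the regime $\EE\tau_1^p<\infty$ of \cite{bs,lw}, and thresholds of this kind are familiar from mixing sequences \cite{mr12,dmr}. Theorem 4.5 of the 2021 preprint \cite{pb} is stated for $\beta>p/\varepsilon+3$. It relies on a bound for the $p$-th cycle moment whose proof omits an exponent $1/p$ in H\"older's inequality. Proposition \ref{sharp}, with $p=3$, $\varepsilon=1$ and $\beta=7$, shows that this condition gives neither $\EE M_1^3<\infty$ nor (\ref{sip}) with the rate $T^{1/3}\log^2T$.
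\end{remark}

\section{Increments of additive functionals}

Since (\ref{sip}) involves one Brownian motion and no time change, the increments of $S$ can be read off from those of $W$.

\begin{corollary}
Let $d=1$ and assume (\ref{M}) and (\ref{T}). Let $0<a_T\le T$, with $a_T$ and $T/a_T$ non-decreasing, and put $b_T=(2a_T[\log(T/a_T)+\log\log T])^{-1/2}$. If $b_T\psi(T)\to0$, then
$$\limsup_{T\to\infty}\ \sup_{0\le t\le T-a_T}\ \sup_{0\le u\le a_T}b_T|S(t+u)-S(t)|=\Sigma_f^{1/2}\quad\text{a.s.}$$
\end{corollary}

\begin{proof}
The statement holds for $W$ by \cite[Theorem 1.2.1]{cr}. Replacing $W$ by $S$ changes the expression by $O(b_T\psi(T))$.
\end{proof}

Under the conditions of Theorem \ref{ergodic}(iii) this covers all windows with $a_T/\log T\to\infty$. The fluctuation theorem of \cite{pb} gives an upper bound for polynomially growing windows.

\section{Proofs}

We prove Theorem \ref{main}(i) for four classes of processes in turn: perturbations of white noise, Gaussian walks with rare pauses, independent cycles, and one-dependent cycles.

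\subsection{Preliminaries}

The constants $c$ and $C$ may change from line to line. Couplings with a common marginal are joined by the gluing lemma. Couplings constructed conditionally can be chosen measurably, by \cite[Corollary 5.22]{villani} applied to a bounded continuous cost.

For a Brownian motion $W$ and $T\ge2$, a union bound over integer times shows that, with probability at least $1-T^{-2}$,
\begin{equation}\label{modulus}
|W(t)-W(s)|\le C\sqrt{(1+|t-s|)\log T}\quad\text{for all }s,t\in[0,T].
\end{equation}
Hence (\ref{modulus}) also holds a.s.\ for all large $T$.

\begin{lemma}[Zaitsev]\label{zai}
Let $(\zeta_k)_{k\le n}$ and $(\zeta'_k)_{k\le n}$, $n\ge2$, each be a sequence of independent vectors in $\RR^D$. Suppose that $\zeta_k$ and $\zeta_k'$ have the same mean and the same covariance, that this covariance is at least $I/b$, and that $\EE\exp(|\zeta-\EE\zeta|/b)\le b$ for each of these vectors $\zeta$. Then there is a coupling with
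$$\PP\Big(\max_{k\le n}\Big|\sum_{i\le k}(\zeta_i-\zeta_i')\Big|>C\log n\Big)\le n^{-2},\qquad C=C(b,D).$$
\end{lemma}

Indeed, the centred laws satisfy Bernstein's condition with a parameter depending only on $b$. By \cite[Theorem 3 and Section 3]{zaitsev}, both sequences can be coupled in this way with the same Gaussian sequence.

A \emph{cycle sequence} is a sequence $\zeta_k=(\tau_k,\xi_k)$ in $(0,\infty)\times\RR^d$ with $\sum\tau_k=\infty$. Its step process is
$$S_\zeta(t)=\sum_{k:\ \tau_1+\dots+\tau_k\le t}\xi_k.$$
To \emph{merge} consecutive cycles means to replace them by their sum.

\begin{lemma}\label{compare}
Suppose that $|\sum_{i\le k}(\zeta_i-\zeta_i')|\le D$ for all $k\le n$. Then for every $t<\tau_1'+\dots+\tau_n'$ there is an $s\geq0$ with $|s-t|\le D$ and $|S_{\zeta'}(t)-S_\zeta(s)|\le D$.
\end{lemma}

\begin{proof}
Let $t_k$ and $t_k'$ be the partial sums of the lengths, and let $t_k'\le t<t_{k+1}'$. Then $t_k\le t+D$ and $t_{k+1}>t-D$. Take $s$ in $[t_k,t_{k+1})\cap[t-D,t+D]$.
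\end{proof}

When $D=O(\log n)$, Lemma \ref{compare} and (\ref{modulus}) transfer a Brownian approximation from $S_\zeta$ to $S_{\zeta'}$ at the cost $O(\log n)$.

\subsection{Smooth perturbations of white noise}

Stein kernels were introduced into strong approximation by Chatterjee \cite{chatterjee}. The next lemma adapts the interpolation that Ledoux, Nourdin and Peccati \cite{lnp} use to bound Wasserstein distances. Its hypothesis involves only the symmetric part of $A$, so we shall be free to choose the antisymmetric part.

\begin{lemma}\label{transport}
Let $U$ be a square integrable vector in $\RR^D$ and $A$ a bounded random matrix such that
$$\EE[U\cdot\nabla F(U)]=\EE\tr[(I+A)\nabla^2F(U)]\quad\text{for all }F\in C_c^\infty(\RR^D).$$
Let $G$ be standard Gaussian and independent of $(U,A)$. Then $U$ can be coupled with a standard Gaussian vector $G'$ so that $\EE\Phi(U-G')\le\EE\Phi(AG)$ for all convex $\Phi\ge0$.
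\end{lemma}

\begin{proof}
Put $U_s=U\cos s+G\sin s$ for $0\le s\le\pi/2$. The hypothesis and Gaussian integration by parts give
$$\frac{d}{ds}\EE F(U_s)=-\sin s\cos s\ \EE\tr[A\nabla^2F(U_s)]=-\cos s\ \EE[AG\cdot\nabla F(U_s)].$$
So the laws of $U_s$ form a weakly continuous solution of the continuity equation with velocity $-\cos s\;v_s$, where $v_s(x)=\EE[AG\mid U_s=x]$. This velocity is square integrable. By the superposition principle \cite[Theorem 8.2.1]{ags} there is a random absolutely continuous curve $(\hat U_s)$ such that $\hat U_s$ has the law of $U_s$ for each $s$, and
$$\hat U_0-\hat U_{\pi/2}=\int_0^{\pi/2}v_s(\hat U_s)\cos s\,ds.$$
Apply Jensen's inequality, first to the probability measure $\cos s\,ds$ and then to the conditional expectation.
\end{proof}

For variables $y_i\in\RR^d$ write $y(t)=y_1+\dots+y_t$, and let $\partial_i$ denote the derivative in any one coordinate of $y_i$. Put $\br k=1+|k|$ and
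$$\Theta(i,k,l)=\sum_{t\in\ZZ}\br{i-t}^{-3}\br{k-t}^{-3}\br{l-t}^{-3}.$$
The function $\Theta$ is translation invariant, and
\begin{equation}\label{conv}
\sum_{a,b\in\ZZ}\Theta(a,b,0)<\infty,\qquad\sum_{t\in\ZZ}\br{i-t}^{-3}\br{t-k}^{-3}\le C\br{i-k}^{-3}.
\end{equation}

\begin{proposition}\label{gibbs}
There are $\eta_0>0$ and $C$, depending only on $d$, with the following property. Let $\PP_N$ be probability measures for $(y_i)_{-N<i\le N}$ with densities proportional to $\exp(-|y|^2/2+H_N(y))$, where $H_N$ is smooth and
\begin{equation}\label{Hbounds}
|\partial_i\partial_kH_N|\le\eta_0\br{i-k}^{-3},\qquad|\partial_i\partial_k\partial_lH_N|\le\Theta(i,k,l).
\end{equation}
Suppose that their finite-dimensional distributions converge weakly to those of a centred stationary sequence $(\bar Y_i)_{i\in\ZZ}$. Then there is a matrix $\Sigma$ with $I/2\le\Sigma\le2I$ such that, for every $n\ge2$, some coupling with a Brownian motion $W$ of covariance $\Sigma$ satisfies
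$$\PP\Big(\max_{t=1,\dots,n}|\bar Y(t)-W(t)|>C\log n\Big)\le n^{-2}.$$
\end{proposition}

\begin{proof}
Write $H=H_N$ and let $Y$ have law $\PP_N$. For small $\eta_0$ we have $I-\nabla^2H\ge I/2$. By the Bakry--\'Emery criterion \cite{bgl}, every $L$-Lipschitz function $F$ satisfies
\begin{equation}\label{conc}
\Var F(Y)\le2\,\EE|\nabla F(Y)|^2,\qquad\PP(|F(Y)-\EE F(Y)|>x)\le2e^{-x^2/(4L^2)}.
\end{equation}
In particular, means and covariances converge to those of $\bar Y$ as $N\to\infty$.

\emph{Step 1: a Stein kernel.} We use the covariance representation of Helffer and Sj\"ostrand \cite{hs} in its semigroup form. Let $Y^u$ solve $dY^u=(-Y^u+\nabla H(Y^u))\,du+\sqrt2\,dB_u$ with $Y^0=y$, where $B$ is a standard Brownian motion. The semigroup $(Q_u)$ of this diffusion is reversible for $\PP_N$, and
$$\Cov(g(Y),F(Y))=\int_0^\infty\EE[\nabla Q_ug(Y)\cdot\nabla F(Y)]\,du.$$
Let $J_{s,u}$ solve $\frac{d}{du}J_{s,u}=(-I+\nabla^2H(Y^u))J_{s,u}$ with $J_{s,s}=I$. Then $J_{0,u}$ is the Jacobian of $y\mapsto Y^u$. Taking coordinates for $g$, we get
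\begin{equation}\label{stein}
\EE[(Y-\EE Y)F(Y)]=\EE[\Gamma(Y)\nabla F(Y)],\qquad\Gamma(y)=\int_0^\infty\EE J_{0,u}\,du,
\end{equation}
for smooth Lipschitz $F$.

For matrices with $d\times d$ blocks put $\|K\|=\sup_{i,k}\br{i-k}^3|K_{ik}|$. By (\ref{conv}), $\|KK'\|\le C\|K\|\|K'\|$. Gronwall's lemma gives $\|e^{u-s}J_{s,u}-I\|\le e^{C\eta_0(u-s)}-1$. For small $\eta_0$ it follows that $\|J_{s,u}\|\le e^{-(u-s)/2}$ and $\|\Gamma-I\|\le C\eta_0$. Differentiating once more in $y$, and suppressing coordinates within blocks, we have
$$\partial_l(J_{0,u})_{ik}=\int_0^u\sum_{i',k',l'}(J_{s,u})_{ii'}\,\partial_{i'}\partial_{k'}\partial_{l'}H(Y^s)\,(J_{0,s})_{k'k}(J_{0,s})_{l'l}\,ds.$$
By (\ref{Hbounds}), and (\ref{conv}) applied in each index, this is at most $Ce^{-u/2}\Theta(i,k,l)$ in absolute value. Hence
\begin{equation}\label{dGamma}
|\partial_l\Gamma_{ik}|\le C\,\Theta(i,k,l).
\end{equation}
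By (\ref{stein}), $\Cov Y=\EE\Gamma(Y)$. Therefore $|\Cov(\bar Y_k,\bar Y_0)-1_{\{k=0\}}I|\le C\eta_0\br k^{-3}$. The matrix $\Sigma=\sum_k\Cov(\bar Y_k,\bar Y_0)$ thus lies between $I/2$ and $2I$ for small $\eta_0$.

\emph{Step 2: choice of the antisymmetric part.} We may assume that $n=2^m$. Put $U=(\Sigma^{-1/2}(Y_i-\EE Y_i))_{1\le i\le n}$, and let $I+K(y)$ be the symmetric part of $(\Sigma^{-1/2}\Gamma_{ik}(y)\Sigma^{-1/2})_{1\le i,k\le n}$. For $0\le j\le m$ let $\Pi_j$ be the orthogonal projection of $(\RR^d)^n$ that averages over dyadic intervals of length $2^j$, and let $\Pi_{m+1}=0$. As in a paraproduct decomposition, set
$$A=\sum_{j=0}^m(\Pi_j-\Pi_{j+1})K(\Pi_j+\Pi_{j+1}).$$
The symmetric part of $A$ is $\sum_j(\Pi_jK\Pi_j-\Pi_{j+1}K\Pi_{j+1})=K$. By (\ref{stein}), Lemma \ref{transport} applies to $U$ and $A(Y)$.

Fix $t\le n$. Let $e\in(\RR^d)^n$ equal a fixed coordinate vector at the sites $1,\dots,t$ and vanish elsewhere. Put $e_j=(\Pi_j-\Pi_{j+1})e$ and
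$$\mathsf R(y)=A(y)^\top e=\sum_{j=0}^m(\Pi_j+\Pi_{j+1})K(y)e_j.$$
The vector $e_j$ is bounded by one, vanishes at distance more than $2^{j+1}$ from $t$, and is a combination of at most two indicators of disjoint intervals.

\emph{Step 3: the size of $\mathsf R$.} As $N\to\infty$, the matrix $\EE K(Y)=\Cov U-I$ converges to a matrix $(\bar K(i-k))_{i,k\le n}$ with $|\bar K(k)|\le C\br k^{-3}$ and $\sum_{k\in\ZZ}\bar K(k)=0$. For every interval $J$ this gives
$$\sum_i\Big|\sum_{k\in J}\bar K(i-k)\Big|\le2\sum_k|k|\,|\bar K(k)|\le C.$$
So $\EE K(Y)e_j$ has $\ell^1$-norm at most $C$ for large $N$. The map $\Pi_j:\ell^1\to\ell^2$ has norm at most $2^{-j/2}$. Hence $|\EE\mathsf R(Y)|\le C$ for large $N$.

The entries of $\Pi_j+\Pi_{j+1}$ are at most $2^{1-j}$ and vanish at distance more than $2^{j+1}$ from the diagonal. Write the indices of $K$ as $l+a$ and $l+b$. Then (\ref{dGamma}) gives
\begin{align*}
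|\partial_l\mathsf R_i|&\le C\sum_{a,b}\Theta(a,b,0)\sum_{j\ge0}2^{-j}\,1\{|i-l-a|\le2^{j+1},\ |l+b-t|\le2^{j+1}\}\\
&\le C\sum_{a,b}\frac{\Theta(a,b,0)}{1+|i-t-a+b|+|l-t+b|}.
\end{align*}
By Hilbert's inequality the matrix $(1+|i|+|l|)^{-1}$ is bounded on $\ell^2(\ZZ)$. Any $n$ of its rows have squared Hilbert--Schmidt norm at most $C\log n$. By (\ref{conv}), the Jacobian of $\mathsf R$ satisfies the same two bounds. Thus $|\mathsf R|$ is $C$-Lipschitz, and the first part of (\ref{conc}) gives $\EE|\mathsf R(Y)|^2\le C\log n$. The second part of (\ref{conc}) now yields
$$\EE\exp(c^2|\mathsf R(Y)|^2/2)\le n^C\quad\text{for some }c=c(d)>0.$$

\emph{Step 4: conclusion.} Given $Y$, the variable $e\cdot AG$ is centred Gaussian with variance $|\mathsf R(Y)|^2$. Take $\Phi(x)=\sum_e\cosh(c\,e\cdot x)$, with the sum over the $nd$ choices of $e$. Lemma \ref{transport} gives couplings with $\EE\Phi(U-G')\le n^C$. By Fatou's lemma this bound holds for a weak limit point of the couplings as $N\to\infty$. Markov's inequality completes the proof.
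\end{proof}

\subsection{Gaussian walks with rare pauses}

Let $\mu\in\RR^d$, and let $w$ be a measure of mass $\theta\in(0,1)$ on pairs $(\ell,z)$, where $\ell\ge2$ is an integer and $z\in\RR^d$. Consider i.i.d.\ cycles $\zeta_k$ of two kinds. With probability $1-\theta$ a cycle is a \emph{free step}, with $\tau=1$ and $\xi\sim\N(\mu,I)$. Otherwise it is a \emph{pause}: a type $(\ell,z)$ is drawn from $w/\theta$, and $\tau=\ell$, $\xi\sim\N(z,I/2)$.

\begin{proposition}\label{lattice}
For $b,B\ge1$ there are $\delta=\delta(b,d)\in(0,1/2]$ and $\theta_0=\theta_0(b,B,d)>0$ with the following property. Suppose that
$$\EE\xi=0,\qquad\theta\le\theta_0,\qquad|z|\le\delta\ell\ \ w\text{-a.e.},\qquad\int\exp\{(|z|+\ell^{1/3})/b\}\,dw\le B.$$
Then for every $n\ge2$ there is a coupling with a Brownian motion $W$ of covariance $\Cov(\xi)/\EE\tau$ such that
\begin{equation}\label{logbound}
\PP\Big(\sup_{t\le n}|S_\zeta(t)-W(t)|>C\log n\Big)\le\frac C{\log^2n},
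\end{equation}
where $C=C(b,B,d)$.
\end{proposition}

\begin{proof}
For a type $(\ell,z)$ put $x=|z|+\ell^{1/3}$ and $\rho=5\delta^{-1/2}x$. By the Cauchy--Schwarz inequality, for each fixed $k$,
\begin{equation}\label{small}
\int(\ell+\rho)^ke^{x/(4b)}\,dw\le C\int e^{x/(2b)}\,dw\le C\sqrt{\theta B}.
\end{equation}
We write $\eta$ for any bound that tends to zero with $\theta$ when $b,B,d,\delta$ are fixed. Since $(1-\theta)\mu=-\int z\,dw$, we have $|\mu|\le\eta$.

A \emph{filling} of the type $(\ell,z)$ is a random vector $(y_1,\dots,y_\ell)$ such that $y(\ell)\sim\N(z,I/2)$ and $|y(t)|\le2\rho$ for $t<\ell$. If every pause is replaced by an independent filling, we obtain increments $Y_1,Y_2,\dots$ whose sums $Y(t)$ agree with $S_\zeta(t)$ at the ends of cycles. Let $\Ren_t$ be the event that a cycle ends at time $t$.

\emph{Step 1: the probability of a tube.} We show that for suitable $\delta$ and $\theta_0$, for any choice of fillings and every type with $|z|\le\delta\ell$,
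\begin{equation}\label{tube}
\PP\Big(\Ren_{\ell-1},\ |Y(\ell-1)-z|\le\tfrac12,\ \max_{t<\ell}|Y(t)|\le\rho\Big)\ge c\,e^{-x/(4b)},
\end{equation}
with $c=c(b,d)>0$. We first prove that there is a $c_0=c_0(d)\in(0,1)$ such that, for all integers $L\ge1$ and all $|v|\le2\sqrt L$,
\begin{equation}\label{block}
\PP\Big(\Ren_L,\ |Y(L)-v|\le\tfrac12\sqrt L,\ \max_{t\le L}|Y(t)|\le4\sqrt L\Big)\ge c_0.
\end{equation}
Attach to each cycle a string of $\tau$ independent standard Gaussian vectors: $\xi-\mu$ for a free step, and fresh ones for a pause. Together they form a Gaussian random walk $G(t)$. By scaling and the Cameron--Martin formula, $\max_{t\le L}|G(t)-tv/L|\le\sqrt L/4$ has probability at least $2c_0$, for some $c_0(d)>0$.

Let $D_k$ be $\xi_k$ minus the sum of its string. The $D_k$ are i.i.d.\ and centred, and $\EE|D_1|^2\le|\mu|^2+\int(|z|^2+2d\ell)\,dw\le\eta$. We exclude three events.
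\begin{itemize}
\item The event $\max_{k\le L}|D_1+\dots+D_k|>\sqrt L/4$ has probability at most $16\eta$, by Kolmogorov's inequality.
\item A pause with $2\rho>\sqrt L$ occurs among the first $L$ cycles with probability at most $4\int\rho^2dw\le\eta$.
\item The event $\Ren_L^c$ has probability at most $\sum_{j\ge1}w(\ell>j)\le\eta$.
\end{itemize}
Outside these events, $|Y-G|\le\sqrt L/4$ at the ends of cycles up to time $L$. At interior times of these cycles, $Y$ is within $\sqrt L$ of its value at the start of the cycle. This proves (\ref{block}) for small $\theta$.

Now put $L=\lfloor\min\{\ell^{2/3}/\delta,\ \ell^2/(4|z|^2)\}\rfloor\ge1$. Then $\ell/L\le8\delta x$ and $|z|\sqrt L\le\ell-1$. Starting from the right, divide $[0,\ell-1]$ into intervals of lengths $\min\{2^i,L\}$, $i=0,1,\dots$, shortening the leftmost one if necessary. Call the lengths $L_1,\dots,L_k$ from left to right. Then
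$$L_{i-1}\le2L_i,\qquad L_k=1,\qquad k\le8\delta x+\log_2\ell+2.$$
Suppose that a cycle ends at the start of the $i$-th interval, and that $Y$ is then within $\sqrt{L_i}$ of the line $t\mapsto tz/(\ell-1)$. To reach the line at the end of the interval requires a displacement $|v|\le2\sqrt{L_i}$. On the event in (\ref{block}) the line is missed by at most $\frac12\sqrt{L_i}\le\sqrt{L_{i+1}}$, so the argument can be repeated. The resulting path stays within $|z|+5\sqrt L\le\rho$ of the origin and ends within $1/2$ of $z$. By the renewal property, the left side of (\ref{tube}) is at least $c_0^k$. Choose $\delta\le1/2$ with $8\delta\log(1/c_0)\le1/(8b)$. Since $\ell\le x^3$, this gives (\ref{tube}).

\emph{Step 2: choice of the fillings.} Fix a smooth $\phi:\RR^d\to[0,1]$ that equals one on the ball of radius $1/2$ and vanishes outside the unit ball. Put
$$\chi_{\ell,z}(y)=\phi(y(\ell-1)-z)\prod_{t<\ell}\phi\Big(\frac{y(t)}{2\rho}\Big),\qquad q_{\ell,z}=\EE[\chi_{\ell,z}(Y);\Ren_{\ell-1}].$$
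We define the fillings by induction on $\ell$. On $\Ren_{\ell-1}$, the vector $(Y_1,\dots,Y_{\ell-1})$ involves only pauses shorter than $\ell$. Give $(y_1,\dots,y_{\ell-1})$ the law of this vector under the weight $1_{\Ren_{\ell-1}}\chi_{\ell,z}(Y)/q_{\ell,z}$, and then draw $y_\ell$ from $\N(z-y(\ell-1),I/2)$. This is a filling, and $q_{\ell,z}\ge ce^{-x/(4b)}$ by (\ref{tube}).

Let $Z_{s,t}(y_{s+1},\dots,y_t)$ be the density of the measure $\PP((Y_1,\dots,Y_{t-s})\in\cdot\,,\Ren_{t-s})$ with respect to $\N(\mu,I)^{\otimes(t-s)}$, and let $Z_{s,s}=1$. Decomposing according to the last cycle gives
\begin{equation}\label{rec}
Z_{s,t}=(1-\theta)Z_{s,t-1}+\sum_{\ell=2}^{t-s}Z_{s,t-\ell}\,Z_{t-\ell,t-1}\,a_\ell(y_{t-\ell+1},\dots,y_t),
\end{equation}
where
$$a_\ell(y_1,\dots,y_\ell)=2^{d/2}\int\frac{\chi_{\ell,z}(y)}{q_{\ell,z}}\exp\Big(-|y(\ell)-z|^2+\tfrac12|y_\ell-\mu|^2\Big)\,w(\{\ell\}\times dz).$$
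On the support of $\chi_{\ell,z}$ the vector $y(\ell)-z$ is within distance one of $y_\ell$. So the exponential and its derivatives are bounded there, uniformly in the type. Let $\|a_\ell\|$ be the largest supremum norm among $a_\ell$ and its partial derivatives of order at most three. The product $\chi_{\ell,z}$ has $\ell$ factors, so $\|a_\ell\|\le C\ell^3\int e^{x/(4b)}w(\{\ell\}\times dz)$. By (\ref{small}),
\begin{equation}\label{asmall}
\sum_\ell\ell^{39}\|a_\ell\|\le\eta.
\end{equation}
The functions $Z_{s,t}$ are smooth and positive. Moreover,
\begin{equation}\label{super}
Z_{s,u}Z_{u,t}\le Z_{s,t}\quad\text{for }s\le u\le t,
\end{equation}
because the left side is the density under the additional requirement that a cycle ends at $u$.

\emph{Step 3: the density is a small perturbation.} Let $[F]_t$ be the least constant such that
$$|\partial_{i_1}\cdots\partial_{i_k}F|\le[F]_t\prod_{j=1}^k\br{i_j-t}^{-3}\quad\text{everywhere, for }k=1,2,3\text{ and all }i_1,\dots,i_k.$$
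Note that $[F]_t\le\br{t-u}^9[F]_u$. Put $h_{s,t}=\log(Z_{s,t}/Z_{s,t-1})$. By (\ref{rec}),
$$e^{h_{s,t}}=1-\theta+\sum_{\ell=2}^{t-s}a_\ell\,r_\ell,\qquad r_\ell=\frac{Z_{s,t-\ell}Z_{t-\ell,t-1}}{Z_{s,t-1}}=\exp\sum_{u=t-\ell+1}^{t-1}(h_{t-\ell,u}-h_{s,u}),$$
and $r_\ell\le1$ by (\ref{super}).

We show by induction on $t-s$ that $[h_{s,t}]_t\le1$. The function $h_{s,s+1}$ is constant. If the claim holds for shorter intervals, then $[\log r_\ell]_t\le2\ell^{10}$. Since $r_\ell\le1$, the chain rule gives $[r_\ell]_t\le C\ell^{30}$. Also $[a_\ell]_t\le\ell^9\|a_\ell\|$, so $[a_\ell r_\ell]_t\le C\ell^{39}\|a_\ell\|$ by Leibniz' rule. Now $e^{h_{s,t}}\ge1/2$, and (\ref{asmall}) gives $[h_{s,t}]_t\le C\eta$. For small $\theta$ this closes the induction, and it proves the bound $C\eta$ for all $s<t$.

Let $\PP_N$ be the law of the filled increments, started at time $-N$ and conditioned on a cycle ending at $N$. Its density has the form required in Proposition \ref{gibbs}, with
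$$H_N=\sum_{-N<t\le N}(\mu\cdot y_t+h_{-N,t}).$$
The bound on $[h_{-N,t}]_t$ and (\ref{conv}) give (\ref{Hbounds}) for small $\theta$.

\emph{Step 4: conclusion.} By the renewal theorem, $u_j:=\PP(\Ren_j)\to1/\EE\tau$. Consider the cycles that meet a fixed finite window. Under $\PP_N$, their law on the event that they occupy exactly $(s,t]$ is $u_{N+s}u_{N-t}/u_{2N}$ times a measure that does not depend on $N$. By Scheff\'e's lemma the finite-dimensional distributions converge to those of the stationary version $(\bar Y_i)$ of the filled sequence. Its mean is $\EE\xi/\EE\tau=0$. So Proposition \ref{gibbs} applies, and the central limit theorem for regenerative processes identifies $\Sigma=\Cov(\xi)/\EE\tau$.

Use this coupling up to time $2n$. Let $D\ge0$ be the first time at which a cycle of $\bar Y$ ends, and let $\zeta$ be the sequence of cycles after $D$. We have $\EE D^2\le\EE\tau^3\le C$, so $\PP(D>\log n)\le C/\log^2n$. Outside an event of probability $C/n$, all pauses among the first $n+1$ cycles have $\rho\le C\log n$. Then
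$$|S_\zeta(t)-\bar Y(D+\lfloor t\rfloor)+\bar Y(D)|\le C\log n\quad\text{for }t\le n.$$
Together with (\ref{modulus}) this gives (\ref{logbound}).
\end{proof}

\subsection{Independent cycles}

We first treat the logarithmic rate, with constants that are uniform in the law of the cycles. Approximating lengths and increments jointly is the idea of \cite{mr15}. Here it is applied only to the gaps between long cycles.

\begin{proposition}\label{uniform}
Let $\zeta$ be an i.i.d.\ cycle sequence with
$$\EE\tau=1,\qquad\EE\xi=0,\qquad\Cov\xi=I,\qquad\EE\exp\{(|\xi|+\tau^{1/3})/b\}\le b.$$
Then for every $n\ge2$ the bound (\ref{logbound}) holds for some coupling with a standard Brownian motion, with $C=C(b,d)$.
\end{proposition}

\begin{proof}
Take $\delta=\delta(2b,d)$ from Proposition \ref{lattice}. We shall fix a large integer $m$ and then a small $\gamma>0$, both depending only on $b$ and $d$.

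Merge the cycles in groups of $m$. Outside an event of probability $C/n$, this changes the step process on $[0,n]$ by at most $C\log n$. From now on $\zeta=(\tau,\xi)$ denotes a merged cycle. Then $\EE\tau=m$, $\Cov\xi=mI$, and the exponential moment is at most $b^m$. The quantities $\EE\tau^2/\EE\tau-m$ and $\EE[\tau\xi]/\EE\tau$ do not depend on $m$.

\emph{Step 1: marking.} Call a cycle eligible if $\tau\ge0.9m$ and $|\xi|\le\delta\tau/12$. For large $m$ this has probability at least $1/2$. Mark the longest eligible cycles, randomising at the threshold so that a cycle is marked with probability exactly $\gamma$. By Markov's inequality the threshold is at most $m/\gamma$. Hence every unmarked cycle satisfies $\tau\le m/\gamma+12|\xi|/\delta$.

Let $G=(G^\tau,G^\xi)$ be the sum of the unmarked cycles preceding a marked one. These gaps are i.i.d., are independent of the marked cycles, and have exponential moments. Write $\EE'$ for expectation over an unmarked cycle, and put $g=(1-\gamma)/\gamma$. The number of cycles in a gap has mean $g$ and variance $g(g+1)$, so
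\begin{equation}\label{gap}
\EE G=g\,\EE'\zeta,\qquad\Cov G=g\,\EE'[\zeta\zeta^\top]+g^2(\EE'\zeta)(\EE'\zeta)^\top.
\end{equation}
As $\gamma\to0$, the first two moments under $\EE'$ converge to those under $\EE$, and $\EE'\xi=O(\gamma^{3/4})$ by H\"older's inequality. These estimates, and those below, are uniform for fixed $b,d,m$. For $a\in\RR$ and $v\in\RR^d$ we have
$$\|a\tau+v\cdot\xi\|_2\ge\max\{|a|m,\ \sqrt m|v|-|a|\,\|\tau\|_2\}.$$
So $\Cov G\ge cI$ for small $\gamma$.

\emph{Step 2: matching two moments.} Define numbers $g',c_1$, vectors $\mu_0,c_2$ and a matrix $V$ by
\begin{gather*}
(g'+\tfrac12)^2=\Var G^\tau,\qquad g'(g'+1)\mu_0=\Cov(G^\xi,G^\tau),\\
(g'+\tfrac12)V+g'(g'+1)\mu_0\mu_0^\top=\Cov G^\xi,\qquad (c_1,c_2)=\EE G-g'(1,\mu_0),
\end{gather*}
with $g'>0$. By (\ref{gap}), $g'+\frac12=g\EE'\tau+\EE'\tau^2/(2\EE'\tau)+O(\gamma)$ and $\mu_0=O(\gamma^{3/4})$. Substituting, we find that as $\gamma\to0$,
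$$\gamma g'\to m,\qquad V\to I,\qquad c_1\to\frac12-\frac{\EE\tau^2}{2\EE\tau},\qquad c_2\to-\frac{\EE[\tau\xi]}{\EE\tau}.$$
Thus $|c_1+m/2|+|c_2|\le C_1$ for small $\gamma$, where $C_1$ does not depend on $m$.

Given a marked cycle $(\tau,\xi)$, write $\tau+c_1=k+u$ with $k\in\ZZ$ and $|u|\le1/2$. Let $\ell$ take the values $k-1$, $k$, $k+1$ with probabilities
$$\tfrac12(\tfrac12-u)^2,\qquad\tfrac34-u^2,\qquad\tfrac12(\tfrac12+u)^2.$$
Then $\ell$ has mean $\tau+c_1$ and variance $1/4$. Replace the group formed by the marked cycle and the preceding gap by a new group, built from independent ingredients. It starts with a geometric number, of mean $g'$ and with values in $\{0,1,\dots\}$, of cycles with length one and increment $\N(\mu_0,V)$. It ends with one cycle of length $\ell$ and increment $\N(\xi+c_2,V/2)$. By the defining equations, the sums of the old and the new group have the same mean and covariance, conditionally on the marked cycle.

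\emph{Step 3: conclusion.} After the increments are multiplied by $V^{-1/2}$, the new cycles form a Gaussian walk with pauses. Its parameters are $\theta=1/(g'+1)$ and $\mu=V^{-1/2}\mu_0$, and the types are $(\ell,z)$ with $z=V^{-1/2}(\xi+c_2)$. For $m$ large and then $\gamma$ small, eligibility gives
$$2\le\tau/3\le\ell\le\tau,\qquad|z|\le2|\xi|+2C_1\le\delta\tau/3\le\delta\ell.$$
Furthermore $\int\exp\{(|z|+\ell^{1/3})/(2b)\}\,dw\le Cb^m\theta/\gamma$, which stays bounded as $\gamma\to0$. By Wald's identities, applied to the old and the new groups, the new cycles before multiplication by $V^{-1/2}$ are centred and have covariance $I$ per unit of expected length. We can therefore fix $\gamma$ so small that Proposition \ref{lattice} applies. It approximates the new step process on $[0,2n]$ by a standard Brownian motion.

Apply Lemma \ref{zai} to the sums of the first $n+1$ old and new groups, conditionally on the marked cycles. All groups have length at least two. In each group, old or new, the sum of the norms of the increments has a bounded exponential moment. So merging the groups changes the step processes on $[0,2n]$ by at most $C\log n$, outside an event of probability $C/n$. Lemma \ref{compare} and (\ref{modulus}) complete the proof.
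\end{proof}

Other rates follow by Brownian scaling. Call a cycle sequence \emph{tame} if $|\xi_k|=O(\psi(k))$ and $\tau_k=O(\psi(k)^2\log k)$ a.s. For a stationary one-dependent tame sequence and a large constant $c_*$, the variables
$$\Lambda_k=\inf\{u\ge t_*:\ |\xi_k|\le c_*\psi(u),\ \tau_k\le c_*\psi(u)^2\log u\}$$
are integrable, by the Borel--Cantelli lemmas. Put $\lambda(T)=\psi(T)/\log T$. After multiplying $\psi$ by a constant we may assume that $\lambda\ge1$. Since $\lambda$ is non-decreasing,
\begin{equation}\label{level}
|\xi_k|\le c_*\lambda(T)\log\Lambda_k,\qquad\tau_k\le c_*\lambda(T)^2\log^3\Lambda_k\qquad\text{on }\{\Lambda_k\le T\}.
\end{equation}

\begin{proposition}\label{iid}
Let $\zeta$ be a tame i.i.d.\ cycle sequence with $\EE\xi=0$. Then there is a coupling with a centred Brownian motion $W$ such that $|S_\zeta(T)-W(T)|=O(\psi(T))$ a.s.
\end{proposition}

\begin{proof}
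We restrict to the linear span of the support of $\xi$ and change units, so that $\EE\tau=1$ and $\Cov\xi=I$. The functions $\psi(u)/u$ and $\psi(u)^2\log u/u$ are eventually non-increasing. For large $u$ this gives
\begin{equation}\label{trunc}
\EE[|\xi|;\Lambda>u]\le C\frac{\psi(u)}u,\qquad\EE[|\xi|^2+\tau;\Lambda>u]\le C\frac{\psi(u)^2\log u}u.
\end{equation}

\emph{Step 1: a fixed horizon.} We show that for large $T$ there is a coupling with a standard Brownian motion such that
\begin{equation}\label{horizon}
\PP\Big(\sup_{t\le T}|S_\zeta(t)-W(t)|>C\psi(T)\Big)\le\frac C{\log^2T}+3T\,\PP(\Lambda>T).
\end{equation}
Let $(\hat\tau_i,\hat\xi_i)$ be i.i.d.\ with the law of $\zeta_1$ given $\Lambda_1\le T$. By (\ref{trunc}),
\begin{equation}\label{hat}
|\EE\hat\xi|\le C\psi(T)/T,\qquad|\EE\hat\tau-1|+|\Cov\hat\xi-I|\le C\psi(T)^2\log T/T.
\end{equation}
Put $m=\lceil\lambda(T)^2\rceil$ and
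$$\tau^*=(m\EE\hat\tau)^{-1}\sum_{i\le m}\hat\tau_i,\qquad\xi^*=(m\Cov\hat\xi)^{-1/2}\sum_{i\le m}(\hat\xi_i-\EE\hat\xi).$$
We claim that this pair satisfies the hypothesis of Proposition \ref{uniform} with $b$ independent of $T$. By (\ref{level}) and $\kappa<1/2$, there is an $a\in(0,1]$ such that, on $\{\Lambda\le T\}$,
$$(1+|\xi|^2+\tau)\exp\{a|\xi|/\sqrt m+a(\tau/m)^{1/3}\}\le C\psi(\Lambda)^2(\log\Lambda)\,\Lambda^{a(c_*+c_*^{1/3})}\le C\Lambda.$$
A Taylor expansion now gives $\EE\exp\{a\,v\cdot(\hat\xi-\EE\hat\xi)/\sqrt m\}\le1+C/m$ for unit vectors $v$. This bounds an exponential moment of $\xi^*$. For $x_i=\hat\tau_i/m$ we have
$$\Big(\sum_ix_i\Big)^{1/3}\le1+\sum_i\min\{x_i,x_i^{1/3}\},\qquad\EE e^{a\min\{x_i,x_i^{1/3}\}}\le1+\EE\big[x_ie^{ax_i^{1/3}}\big]\le1+\frac Cm.$$
This bounds an exponential moment of $(\tau^*)^{1/3}$. The claim follows by the Cauchy--Schwarz inequality.

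Apply Proposition \ref{uniform} with $n=\lceil2T\rceil$ and undo the scaling. Consider the cycles $(\hat\tau_i,\hat\xi_i-\EE\hat\xi)$, merged in groups of $m$. Outside an event of probability $C/\log^2T$, their step process stays on $[0,T]$ within $C\sqrt m\log T\le C\psi(T)$ of $(\Cov\hat\xi/\EE\hat\tau)^{1/2}W$.

Outside a further event of probability $3T\PP(\Lambda>T)+e^{-cT}$, the first $n$ cycles of $\zeta$ can be taken equal to those of $\hat\zeta$, and their total length exceeds $T$. Three errors remain. By (\ref{hat}), the centring contributes at most $n|\EE\hat\xi|\le C\psi(T)$. By Doob's inequality and the exponential bound above, incomplete groups contribute at most $C\sqrt m\log T$, outside an event of probability $1/T$. By (\ref{hat}) and (\ref{modulus}), replacing the covariance by $I$ costs at most $C\psi(T)^2T^{-1/2}\log^{3/2}T\le C\psi(T)$. This proves (\ref{horizon}).

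\emph{Step 2: joining the horizons.} Let $t_0=0$, let $t_1$ be large, and define $t_{j+1}$ by $\psi(t_{j+1})=2\psi(t_j)$. Assumption \ref{rate} gives $4t_j\le t_{j+1}\le t_j^2$ for $j\geq1$. Since $\EE\Lambda<\infty$, the bounds (\ref{horizon}) are summable along $(t_j)$.

Take independent couplings $(\zeta^j,W^j)$, $j\ge0$, for the horizons $t_{j+1}$. Define $W(t)=W(t_j)+W^j(t-t_j)$ on $[t_j,t_{j+1}]$. Build $\zeta$ by reading cycles from $\zeta^0$ until the total length exceeds $t_1$, then from $\zeta^1$ until it exceeds $t_2$, and so on. Then $W$ is a Brownian motion and $\zeta$ is i.i.d.\ with the correct law.

For $j\ge1$, let $t_j+O_j$ be the first end of a cycle after $t_j$. The renewal measure is bounded on unit intervals, so $\PP(O_j>x)\le C\EE[\tau;\tau>x]$ for $x\ge1$. Take $x_j=\lambda(t_j)^2\log t_j$. By (\ref{level}), $\tau>x_j$ implies
$$\Lambda>\min\{t_j,\ \exp((c_*^{-1}\log t_j)^{1/3})\}.$$
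Hence $\sum_j\PP(O_j>x_j)<\infty$ by (\ref{trunc}).

For $t\in[t_j,t_{j+1}]$, the increment $S_\zeta(t)-S_\zeta(t_j)$ differs from $S_{\zeta^j}((t-t_j-O_j)^+)$ by at most one $|\xi_k|$, with $k=O(t_j)$. By (\ref{modulus}), a time shift of at most $x_j$ changes $W^j$ by $O(\sqrt{x_j\log t_{j+1}})=O(\psi(t_j))$. So the oscillation of $S_\zeta-W$ on $[t_j,t_{j+1}]$ is $O(\psi(t_j))$ a.s. These bounds grow geometrically, and summing them completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Whenever (\ref{M}) and (\ref{sip}) hold, the covariance of $W$ is $\Sigma_f$. Indeed, $S(R_n)/\sqrt n$ converges in law to $\N(0,\varrho\Sigma_f)$ by the central limit theorem for one-dependent sequences, while $R_n/n\to\varrho$ a.s.

\begin{proof}[Proof of (i)]
The sequence $\zeta_k=(\tau_k,\xi_k)$ is tame, and $S(R_0+t)-S_\zeta(t)=O(\psi(t))$ a.s.\ by (\ref{M}). In view of (\ref{modulus}) it suffices to approximate $S_\zeta$ by some centred Brownian motion. We reduce this to Proposition \ref{iid}. The conditioning on boundary variables in Step 2 follows Berkes, Liu and Wu \cite{blw}.

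\emph{Step 1: a set on which cycles are bounded.} By Proposition \ref{split} we may write $\zeta_k=g(\omega_{k-1},\omega_k)$ with i.i.d.\ \emph{letters} $\omega_k$, each consisting of $X_{R_k}$ and a uniform variable. For large $K$, the set $A_0$ of letters $x$ with
$$\PP(|g(x,\omega_1)|>K)\le1/4\quad\text{and}\quad\PP(|g(\omega_0,x)|>K)\le1/4$$
has positive probability. Given the even letters, the sums $\zeta_{2k-1}+\zeta_{2k}$ are independent. If $\omega_{2k-2},\omega_{2k}\in A_0$, such a sum has norm at most $2K$ with conditional probability at least $1/2$. We can generate it from these two letters and a fresh uniform variable $U_k$, in such a way that $U_k\le1/2$ then forces this bound. Take $(\omega_{2k},U_k)$ as new letters.

Merging pairs preserves tameness and changes $S_\zeta(t)$ by $O(\psi(t))$. We may therefore assume that $g$ is bounded on $A\times A$, for some set $A$ of positive probability.

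We also need a bound for short windows. Separating even and odd indices gives $\EE\prod_{k\in J}\Lambda_k^{1/2}\le(\EE\Lambda_1)^{|J|/2}$. Fix $K'$. By the Borel--Cantelli lemma, $\sum_{k\in J}\log\Lambda_k=O(\log n)$ a.s., uniformly over intervals $J\subset[1,n]$ with $|J|\le K'\log n$. Also $\max_{k\le n}\Lambda_k\le n$ eventually. For such $J$, (\ref{level}) gives
\begin{equation}\label{window}
\sum_{k\in J}|\xi_k|=O(\psi(n)),\qquad\sum_{k\in J}\tau_k=O(\psi(n)^2\log n)\quad\text{a.s.}
\end{equation}

\emph{Step 2: connecting pieces.} Fix a large $r$ and divide the letters into consecutive words of $r+1$ letters. Call a word good if all its letters lie in $A$. Let $x_j$ and $y_j$ be the first and last letter of the $j$-th good word. Let $\sigma_j$ be the sum of the $r$ cycles between $x_j$ and $y_j$, and let $\upsilon_j$ be the sum of the cycles between $y_j$ and $x_{j+1}$.

The letters of the good words are i.i.d.\ with the law conditioned on $A$, and they are independent of the runs of other words. Hence the triples $(y_j,\upsilon_j,x_{j+1})$ are i.i.d. Let $\mathcal G$ be generated by these runs and by all $x_j$ and $y_j$. Given $\mathcal G$, the $\sigma_j$ are independent and bounded. Only the first term of $\sigma_j$ involves $x_j$, only the last involves $y_j$, and these two terms are conditionally independent. Therefore
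$$\EE[\sigma_j\mid\mathcal G]=m_1(x_j)+m_2(y_j),\qquad\Cov(\sigma_j\mid\mathcal G)=V_1(x_j)+V_2(y_j),$$
where $m_i=\frac r2\bar g+O(1)$ and $V_i=\frac r2\Sigma_A+O(1)$, uniformly on $A$ as $r\to\infty$. Here $\bar g$ and $\Sigma_A$ are the mean and the asymptotic covariance of the cycles when all letters are conditioned on $A$.

To deal with a singular $\Sigma_A$, let $\Sigma_Av=0$. Under the conditioned law, write the Hoeffding decomposition
$$v\cdot g(x,y)=v\cdot\bar g+u_1(x)+u_2(y)+u_{12}(x,y).$$
Then $0=v^\top\Sigma_Av=\Var(u_1+u_2)+\Var u_{12}$. So $v\cdot\sigma_j$ telescopes and is $\mathcal G$-measurable. Thus $\sigma_j-\EE[\sigma_j\mid\mathcal G]$ lies in the range $E_A$ of $\Sigma_A$, and we may replace $V_i$ by its compression to $E_A$. For large $r$ we then have $V_i\ge I$ on $E_A$.

\emph{Step 3: cutting the connecting pieces.} Let $\epsilon_j,\epsilon_j'$ be vectors of independent symmetric signs, independent of $\mathcal G$, and put
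$$a_j=m_1(x_j)+V_1(x_j)^{1/2}\epsilon_j,\qquad b_j=m_2(y_j)+V_2(y_j)^{1/2}\epsilon_j'.$$
These vectors are bounded. Their length coordinates are at least $cr-C\sqrt r$, which is positive for large $r$. Given $\mathcal G$, apply Lemma \ref{zai} in $E_A$ to the centred versions of $\sigma_j$ and $a_j+b_j$, separately on the index ranges $2^{2^i}<j\le2^{2^{i+1}}$. This gives a coupling with $\sum_{j\le n}(\sigma_j-a_j-b_j)=O(\log n)$ a.s.

The cycles $\zeta_j^*=b_j+\upsilon_j+a_{j+1}$ are i.i.d. Put $\tilde\zeta_j=\sigma_j+\upsilon_j$, and add the cycles before the first good word to $\tilde\zeta_1$. The $n$-th partial sums of $\zeta^*$ and $\tilde\zeta$ differ by $O(\log n)$. Almost surely, $\tilde\zeta_j$ merges $O(\log j)$ consecutive cycles of $\zeta$ with indices $O(j)$. By (\ref{window}), $\zeta^*$ is tame and $S_{\tilde\zeta}(t)-S_\zeta(t)=O(\psi(t))$. The law of large numbers shows that the increments of $\zeta^*$ are centred.

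Proposition \ref{iid} now approximates $S_{\zeta^*}$. Lemma \ref{compare} and (\ref{modulus}) transfer the approximation to $S_{\tilde\zeta}$, and hence to $S_\zeta$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use the small-increment argument of Cs\"org\H{o} and R\'ev\'esz \cite[Section 1.7]{cr}. Since $\Sigma_f\ne0$, some linear functional $W_1$ of $W$ is a standard real Brownian motion. By (\ref{M}) and (\ref{sip}), its oscillation over $[R_{k-1},R_k]$ is $O(\psi(k))$ a.s. On the other hand,
$$\PP\Big(\sup_{s\le r^2\log j}|W_1(s)|\le r\Big)\le\frac4\pi\,j^{-\pi^2/8}\quad\text{for all }r>0,$$
and this is summable in $j$. So a.s., for every integer $K$ and all large integers $j$, the oscillation of $W_1$ over $[j,\,j+K^2\psi(j)^2\log j]$ exceeds $K\psi(j)$. Take $j=\lceil R_{k-1}\rceil\sim\varrho k$. For a sufficiently large random $K$ and all large $k$, this interval cannot lie in $[R_{k-1},R_k]$. Hence $\tau_k=O(\psi(k)^2\log k)$ a.s.
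\end{proof}

\begin{proof}[Proof of (iii)]
By (\ref{sip}), (\ref{modulus}) and $R_k\sim\varrho k$, we have $M_k=O(\psi(k)+\sqrt{(1+\tau_k)\log k})$ a.s. Under the hypothesis this is $O(\psi(k))$.
\end{proof}

\subsection{Corollary \ref{moments}, Theorem \ref{ergodic} and Proposition \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{moments}]
For $\psi(T)=T^{1/p}$ and $\psi(T)=\log T$, conditions (\ref{M}) and (\ref{T}) are exactly the moment conditions in (ii) and (iii). It remains to obtain the little $o$ in (i) and (ii).

Let $\psi_0$ be the rate in question. The assumptions give $M_k=o(\psi_0(k))$ and $\tau_k=o(\psi_0(k)^2\log k)$ a.s. An a.s.\ null sequence is eventually dominated by a deterministic null sequence. So there is a bounded function $e(t)\downarrow0$ such that $M_k=O(\psi(k))$ and $\tau_k=O(\psi(k)^2\log k)$ for $\psi=e\psi_0$. Replacing $e(t)$ by $\sup_{0<u\le1}u^{1/(2p)}e(ut)$, we may assume that $t^{1/(2p)}e(t)$ is non-decreasing. Then $\psi$ satisfies Assumption \ref{rate}, and Theorem \ref{main}(i) applies.
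\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
The law of the cycles does not depend on the initial distribution, so we estimate it for the stationary process. Let $r(t)$ be the probability that there is no success $T_n$ with $s<T_{n-1}<T_n\le s+t$. This event is determined by $X$ and the marked Poisson points on $[s,s+t]$. Its probability does not depend on $s$ and decreases to zero as $t\to\infty$. The Markov property, applied to the intervals $[0,t]$ and $[2t,3t]$, gives
\begin{equation}\label{three}
r(3t)\le r(t)^2+\pi(V)\Psi(t).
\end{equation}
The long-run proportion of times $s$ for which $(s,s+t]$ contains no success is $\EE(\tau_1-t)^+/\varrho$. By bounded convergence it is at most $r(t)$. Hence
\begin{equation}\label{tail}
\PP(\tau_1>2t)\le\varrho\,r(t)/t.
\end{equation}
Put $t_j=3^jt_0$, with $t_0$ large.

(i) If $r(t_0)\le3^{-\beta}/2$, then (\ref{three}) shows that $u_j=t_j^\beta r(t_j)$ satisfies $u_{j+1}\le u_j/2+C$. So $r(t)=O(t^{-\beta})$, and $\EE\tau_1^q<\infty$ for every $q<\beta+1$ by (\ref{tail}). Taking $q>p/2$ gives $\tau_k=O(k^{2/p}/\log k)$ a.s. The claim follows from Corollary \ref{moments}(ii) and Theorem \ref{main}(iii).

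(ii) Put $s=p+\varepsilon$ and $q=p(s-1)/\varepsilon$. The hypothesis says that $q<\beta+1$. We have $M_1\le\tau_1^{1-1/s}(\int_{R_0}^{R_1}|f(X_t)-\pi(f)|^s\,dt)^{1/s}$. H\"older's inequality and (\ref{occ}) give
$$\EE M_1^p\le(\EE\tau_1^q)^{\varepsilon/s}\left(\varrho\,\pi(|f-\pi(f)|^s)\right)^{p/s}<\infty.$$
Now apply (i).

(iii) Choose $t_0$ such that $r(t_0)\le1/8$ and $\pi(V)\exp(-at_0^{1/3}/2)\le1/8$. Choose $a'\in(0,a/4]$ with $a't_0^{1/3}\le\log2$. Since $3^{1/3}<2$, induction in (\ref{three}) gives $r(t_j)\le\frac14\exp(-a't_j^{1/3})$. By (\ref{tail}), Corollary \ref{moments}(iii) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $q>\beta+1$. Let $X$ leave $0$ at rate one, jump to $x\in\ZZ\setminus\{0\}$ with probability proportional to $|x|^{-q-1}$, and return from $x$ to $0$ at rate $1/|x|$. Then $\pi(x)\asymp|x|^{-q}$. The returns to $0$ form a splitting with $\PP(\tau_1>t)\asymp t^{-q}$, and under $\pi$ the hitting time of $0$ has a finite moment of order $\beta$.

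Write $X$ as an aperiodic chain run with a Poisson clock of rate two. Its return times have a finite moment of order $\max\{1,\beta\}$. By the coupling theorem for discrete renewal processes \cite[Chapter II]{lindvall}, two independent stationary copies of this chain meet after a time with a finite moment of order $\beta$. The coupling inequality then shows that $X$ is polynomially ergodic of order $\beta$, with a $\pi$-integrable $V$.

Take $f(x)=\operatorname{sign}(x)|x|^a$ and $f(0)=0$. A cycle through $x$ has $M_1=|\xi_1|=|x|^{a+1}\mathcal E$, with $\mathcal E$ standard exponential.

If $\beta<p/2-1$, choose $q<p/2$ and $a=-1$. Then $M_1$ is exponential and $\Sigma_f>0$, so $O(T^{1/p})$ fails by Corollary \ref{moments}(ii). Now consider the splitting of Proposition \ref{split} with $\mathsf C=\{0\}$, $\nu=\delta_0$ and $\alpha=\mathcal U(0,\{0\})$. Each stay at $0$ that contains two Poisson points produces a success. So for this splitting $M_1$ is dominated by a geometric sum of independent exponential variables, and $\EE M_1^p<\infty$.

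If $\beta<(p-1)(p+\varepsilon)/\varepsilon$, put $s=p+\varepsilon$ and choose $q$ with $\max\{\beta+1,p\}<q<p(s-1)/\varepsilon$. Then $q/p-1<(q-1)/s$. Choose $a$ between these two numbers and so close to the first that $p'=q/(a+1)$ lies in $(2,p)$. Then $\pi(|f|^s)<\infty$ and $\EE M_1^{p'}=\infty$. Since $q>p'$, Theorem \ref{main}(iii) excludes the error $O(T^{1/p'})$.
\end{proof}

\end{document}
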